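\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fP}{\mathfrak P}

\begin{document}
\title[Dynamics of projective hyperk\"ahler manifolds]{Dynamical degrees of automorphisms of projective K3 surfaces and hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

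\begin{abstract}
We determine, up to a finite set, the Salem numbers of degree at most $12$ that are dynamical degrees of automorphisms of projective K3 surfaces. We also prove realization theorems in degrees $14$, $16$ and $20$, the last two on projective hyperk\"ahler manifolds, and we count the Salem numbers of degree $18$ that occur on no complex K3 surface.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact hyperk\"ahler manifold, for instance a K3 surface. The Beauville--Bogomolov--Fujiki form makes $H^2(X,\Z)$ a lattice of signature $(3,b_2(X)-3)$. We use the following deformation types; root lattices are negative definite.
\[
\begin{array}{c|c}
\text{type of }X&H^2(X,\Z)\\ \hline
\mathrm{K3}&\Lambda_{\rm K3}=U^{\oplus3}\oplus E_8^{\oplus2}\\
\mathrm{K3}^{[k]},\ k\ge2&\Lambda_{\rm K3}\oplus\langle2-2k\rangle\\
\mathrm{OG10}&\Lambda_{\rm K3}\oplus A_2
\end{array}
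\]
A bimeromorphic self-map of $X$ acts on this lattice by an isometry, whose spectral radius is the \emph{dynamical degree} of the map. It is $1$, a quadratic unit, or a Salem number.

\begin{defn}
A \emph{Salem number} is a real algebraic integer $\lambda>1$ of degree at least $4$ that is conjugate to $\lambda^{-1}$ and has all its other conjugates on the unit circle. We write $S$ for its minimal polynomial.
\end{defn}

McMullen asked which Salem numbers occur on K3 surfaces \cite{Mc1,Mc2,Mc3}, and Oguiso asked the same in higher dimension (see \cite{MM}). For non-projective K3 surfaces this is a question about the existence of isometries, and arithmetic criteria are known in every degree \cite{GM,BT,B,T1,T2}. Bayer-Fluckiger, Muller and Sch\"utt \cite{BMS} have found such criteria for non-projective manifolds of types OG6 and OG10 in maximal degree.

In the projective case the isometry must also preserve a chamber of an infinite hyperplane arrangement, and no characterization is known \cite{T2}. McMullen's test \cite{Mc3} treats one number at a time. It shows, for instance, that the smallest Salem numbers of degrees $12$ and $14$ do not occur \cite{BG,Mc3}. Kummer surfaces give examples of degree $4$ \cite{R}, and Brandhorst \cite{Br} realized some power of every Salem number of degree at most $20$. The minimal dynamical degrees in higher dimension were found in \cite{MM}.

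We show that for large $\lambda$ the chamber condition can be met by a counting argument. What remains is an arithmetic condition.

\begin{defn}
A \emph{link} of $\lambda$ is a prime ideal $\fP$ of $\Q(\lambda)$ fixed by the involution $\lambda\mapsto\lambda^{-1}$. Its \emph{order} is the multiplicative order of $\lambda$ modulo $\fP$. With $\Phi_l$ the $l$-th cyclotomic polynomial, set
\[
\cL:=\{l\mid\deg\Phi_l\le12\}\cup\{40,48,60\}.
\]
\end{defn}

Our main results are as follows. In the first two, $\lambda_0$ is an absolute constant, so only finitely many Salem numbers of each degree are left out.

\begin{theo}\label{thm1}
A Salem number $\lambda>\lambda_0$ of degree $d\le12$ is the dynamical degree of an automorphism of a projective K3 surface if and only if $d\ne6$ or $\lambda$ has a link with order in $\cL$.
\end{theo}

\begin{theo}\label{thm2}
Let $\lambda>\lambda_0$ be a Salem number of degree $d$.
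\begin{enumerate}
\item If $d=14$ and $|S(1)|$, $|S(-1)|$ are not both squares, then $\lambda$ is the dynamical degree of an automorphism of a projective K3 surface.
\item If $d=16$, then $\lambda$ is the dynamical degree of a birational automorphism of a projective manifold of $\mathrm{K3}^{[k]}$-type, for some $k\ge2$.
\end{enumerate}
\end{theo}

In degree $18$, Bayer-Fluckiger \cite{B} found a Salem number that occurs on no complex K3 surface. There are infinitely many, and we find their growth exponent. For comparison, the number of all Salem numbers $\lambda\le Y$ of degree $2n$ has order $Y^n$ \cite{GG}.

\begin{theo}\label{thm3}
The number of Salem numbers $\lambda\le Y$ of degree $18$ that are not the dynamical degree of an automorphism of any complex K3 surface, projective or not, is $Y^{2+o(1)}$.
\end{theo}

\begin{theo}\label{thm4}
Let $\delta>0$, and let $\lambda$ be a Salem number of degree at most $20$, large in terms of $\delta$. Assume that $S(-1)\ge\lambda^\delta$ and that some prime $p\ge5$ divides $S(-1)$ to an odd power. Then $\lambda$ is the dynamical degree of an automorphism of a projective manifold of {\rm OG10}-type.

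In particular, among the Salem numbers of degree $20$, those that occur on projective {\rm OG10}-type manifolds have density $1$. Those that occur on projective K3 surfaces have density $0$.
\end{theo}

The constant $\lambda_0$ is not effective. We do not settle the remaining case of degree $14$, nor degree $16$ for surfaces, and we do not know whether infinitely many Salem numbers of degree $6$ fail the condition of Theorem~\ref{thm1}.

The main tool is Theorem~\ref{thm:count}. It bounds the proportion of lattices in a hermitian genus that contain a short vector, with no assumption on the order $\Z[\lambda]$. Averaging over a genus goes back to Siegel, and large twists are used to remove obstructing roots in \cite{Mc3,Br}. Our cyclic lattices are relatives of those in \cite{GM,IT}, and our parity invariants are an explicit form of the obstruction theory of \cite{B,T2}.

Section~\ref{s:basic} fixes notation and constructs the cyclic lattices, and Section~\ref{s:local} modifies them locally. Section~\ref{s:count} contains the counting argument. Sections~\ref{s:K3} and~\ref{s:HK} prove the lattice versions of the theorems, and Section~\ref{s:geom} passes to automorphisms.

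\section{Definitions, notation and basic facts}\label{s:basic}

\subsection{Salem numbers and resultants}

From now on $\lambda$ is a large Salem number of degree $d=2n\le20$. Write $S(x)=x^nR(x+x^{-1})$. The roots of $R$ are $\tau=\lambda+\lambda^{-1}$ and $\tau_1,\dots,\tau_{n-1}\in(-2,2)$, so its coefficients are $O(\lambda)$. Set $E:=\Q(\lambda)$ and $F:=\Q(\tau)$. The letters $s,t$ denote signs $\pm1$, and $q_s$ is the squarefree part of $|S(s)|$. A quantity is \emph{polynomially bounded} if it is at most $\lambda^{O(1)}$. Implied constants never depend on $\lambda$.

Let $\Psi_m$ be the minimal polynomial of $2\cos(2\pi/m)$, and set
\[
\rho_m:=|\Nm_{E/\Q}\Phi_m(\lambda)|.
\]
We say that $\tau_i$ \emph{blocks} $m$ if it is at distance less than $1/20$ from a root of $\Psi_m$.

\begin{lemma}\label{lem:block}
Each $\tau_i$ blocks at most one $m\in\{1,2,3,4,6,5,10,8,12\}$. If such an $m$ is not blocked, then $\rho_m\gg\lambda$.
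\end{lemma}

\begin{proof}
In the given order, the roots of the $\Psi_m$ are
\[
2,\quad-2,\quad-1,\quad0,\quad1,\quad\tfrac{-1\pm\sqrt5}2,\quad\tfrac{1\pm\sqrt5}2,\quad\pm\sqrt2,\quad\pm\sqrt3.
\]
Any two differ by more than $1/10$. If $m$ is not blocked, then $|R(\theta)|\gg\lambda$ for every root $\theta$ of $\Psi_m$.
\end{proof}

\begin{lemma}\label{lem:Ev}
There is $\delta>0$ such that $\rho_l\ge\lambda^\delta$ if $d=6$, $8\le\deg\Phi_l\le16$ and $\lambda$ is large.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem~1]{Ev}. Let $x_0,\dots,x_r$ be integers of a fixed number field with sum zero and no vanishing proper subsum. Then $\prod_j|\Nm x_j|$ exceeds a fixed positive power of the height of $(x_0:\dots:x_r)$, provided this height is large.

Choose four roots $\theta_j$ of $\Psi_l$. Since $R$ is a monic cubic,
\[
\sum_{j=1}^4\frac{R(\theta_j)}{\prod_{i\ne j}(\theta_j-\theta_i)}=1.
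\]
Take a minimal subsum equal to $1$ and clear denominators. Since $R$ has only two bounded roots, every $R(\theta_j)$ has a conjugate of size $\gg\lambda$. So the height is at least a positive power of $\lambda$, while the product of the norms is $\ll\rho_l^{O(1)}$.
\end{proof}

\subsection{Isometries}

We consider even lattices $\Lambda$ of rank at most $24$ with a semisimple isometry $\varphi$. Its characteristic polynomial is a product of cyclotomic polynomials and at most one factor $S$. The \emph{components} of $\Lambda\otimes\Q$ are
\[
V:=\ker S(\varphi),\qquad W_s:=\ker(\varphi-s),\qquad K_l:=\ker\Phi_l(\varphi)\quad(l\ge3).
\]
The spaces $V$ and $K_l$ are trace forms of hermitian spaces. Their determinants depend only on the characteristic polynomial. Changing the hermitian determinant class at one place above $p$ changes the Hasse invariant at $p$ \cite[Proposition~5.4]{BT}.

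Once an integer $m$ is chosen, we write $T:=\ker\Phi_m(\varphi)$ and $W:=(V\oplus T)^\perp$. Let $H\subset V\otimes\R$ be the hyperbolic plane spanned by the eigenvectors for $\lambda^{\pm1}$.

\begin{defn}
The isometry $\varphi$ has \emph{projective type} $m$ if $V$ has signature $(1,d-1)$, the space $T$ has signature $(2,\dim T-2)$, and $W$ is negative definite. It is moreover \emph{$B$-positive} if every $r\in\Lambda\cap T^\perp$ with $r^2\ge-B$ either lies in $W$ or projects to a vector of positive square in $H$.
\end{defn}

Let $c_0$ be the absolute value of the product of the resultants of all pairs of distinct cyclotomic polynomials of degree at most $24$.

\begin{defn}\label{def:glue}
The pair $(\Lambda,\varphi)$ has \emph{glue $\beta$ along $\Phi_m$} if the maximal order of $\Q[\varphi|_{T^\perp}]$ has an invertible integral ideal $\fb=\overline\fb$, with local generators $b_p$, such that the $E$-component of $\fb$ has norm at least $\beta$ and
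\[
c_0\,(b_p^{-1}x,y)\in\Z_p\quad\text{for all $p$ and all }x,y\in\Lambda_p\cap T_p^\perp.
\]
\end{defn}

This is a local condition. Unless we say otherwise, we take $b_p=\Phi_m(\varphi)$, and the glue is then $\rho_m$. By the choice of $c_0$, this glue persists when we add an orthogonal summand with an isometry of finite order.

\subsection{Cyclic lattices}

Let $G(x)=x^gP(x+x^{-1})\in\Z[x]$ be monic and squarefree of degree $2g$, with $G(\pm1)\ne0$. Put $Q:=(x^2-1)G$. Let $M^\pm(G)$ be $\Z[x]/(Q)$ with the form
\[
(u,v):=\pm\sum_{Q(\xi)=0}\frac{\xi^g}{Q'(\xi)}\,u(\xi)v(\xi^{-1}),
\]
and let $\varphi$ be multiplication by $x$. For $\widetilde P(y):=(y^2-4)P(y)$, differentiation gives
\begin{equation}\label{eq:weights}
\frac{\xi^g}{Q'(\xi)}=\frac1{\widetilde P'(\xi+\xi^{-1})}\quad\text{if }G(\xi)=0,\qquad
\frac{s^g}{Q'(s)}=\frac2{\widetilde P'(2s)}=\frac{\pm1}{2G(s)}.
\end{equation}
So the form is symmetric.

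\begin{lemma}\label{lem:cyclic}
The lattice $M^\pm(G)$ is isometric to $U^{\oplus(g+1)}$. If $S\Phi_m$ divides $Q$, it has glue $\rho_m$ along $\Phi_m$.
\end{lemma}

\begin{proof}
By Euler's formulas the form is unimodular and vanishes on the span of $1,x,\dots,x^g$. All $x^i$ are isotropic, so it is even. Finally, the sublattice orthogonal to $T$ is the ideal generated by $\Phi_m$.
\end{proof}

The signs of $\widetilde P'$ alternate along the roots of $\widetilde P$, starting with $+$ at the largest. Hence \eqref{eq:weights} gives the following rules for $G=S$ and $G=S\Phi_m$.
\begin{itemize}
\item[(S1)] If $g$ is even, the lines $W_1,W_{-1}$ are both negative in $M^+(G)$ and both positive in $M^-(G)$. If $g$ is odd, exactly one is positive, and the sign $\pm$ lets us choose which.
\item[(S2)] If $\deg\Phi_m=2$, then $K_m$ is positive definite in $M^+(G)$ if an even number of the $\tau_i$ exceed the root of $\Psi_m$. Otherwise it is negative definite.
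\item[(S3)] If $\deg\Phi_m=4$, then $K_m$ has signature $(2,2)$ if an even number of the $\tau_i$ lie between the roots of $\Psi_m$. Otherwise it is definite.
\end{itemize}

We also use three kinds of summands with isometries of finite order.
\begin{itemize}
\item A \emph{plane on side $s$} is a copy of $U$ with either the isometry $s\cdot\mathrm{id}$ (a \emph{scalar} plane) or the reflection whose positive eigenline has eigenvalue $s$ (an \emph{exchange} plane).
\item The lattices $M^\pm(\Phi_l)$. If $\deg\Phi_l=2$, then in $M^-(\Phi_l)$ the plane $K_l$ is positive and both $W_s$ are negative.
\item If $\Phi_l(\pm1)=1$, the lattice $C_l:=\Z[\zeta_l]$ with the form $\Tr(u\bar v/\Psi_l'(\zeta_l+\bar\zeta_l))$. It is even unimodular, with equal positive and negative indices.
\end{itemize}

\begin{lemma}\label{lem:flat}
Assume that $q_1=q_{-1}=1$, that $\Phi_m(\pm1)=1$, and that $G=S\Phi_m$ has degree $22$. Then the subspace $V\oplus K_m$ of $M^+(G)\otimes\Q$ contains a $\varphi$-stable lattice $M^\flat(G)\cong U^{\oplus11}$ with glue $\rho_m$ along $\Phi_m$.
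\end{lemma}

\begin{proof}
Write $M=M^+(G)$ and $|G(s)|=a_s^2$, so that $a_1\equiv a_{-1}\bmod2$. The lattice $L:=M\cap(W_1\oplus W_{-1})$ is the ideal generated by $G$. By \eqref{eq:weights} and (S1), this generator equals $(a_1e_1+a_{-1}e_{-1})/2$ with $e_s\in W_s$ and $e_1^2=-e_{-1}^2=-2$. So $L$ lies in the $\varphi$-stable lattice $L'\cong U$ spanned by $(e_1\pm e_{-1})/2$.

The sublattice $M_0:=\{x\in M\mid(x,L')\subset\Z\}$ has index $[L':L]$ in $M$. Hence $M':=M_0+L'$ is even unimodular. Let $M^\flat(G)$ be the orthogonal complement of $L'$ in $M'$. Since $\Phi_m(\varphi)$ is the identity on $L'$, its inverse maps $M_0\cap T^\perp$ into $M_0$, and therefore $M'\cap T^\perp$ into $M'$.
\end{proof}

\section{Local results}\label{s:local}

\subsection{Models}

The lattices above have the wrong signature, but their localizations are useful.

\begin{defn}
A \emph{model} based on $(\Lambda_0,\varphi_0)$ is a family of $\Z_p$-lattices with semisimple isometries $(\Lambda_p,\varphi)$, equal to $(\Lambda_0,\varphi_0)\otimes\Z_p$ for almost all $p$. We require that $\Lambda_p\cong\Lambda_0\otimes\Z_p$ for all $p$, and that the characteristic polynomial and the determinants of $W_1$ and $W_{-1}$ be those of $\varphi_0$.

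A component $X$ is \emph{flipped} at $p$ if its Hasse invariant differs from the one it has in $\Lambda_0$. Its \emph{index} $i(X)\in\Z/4\Z$ is its positive index of inertia in $\Lambda_0$ plus twice the number of primes at which it is flipped. The model is \emph{admissible for $m$} if $i(V)=1$, $i(T)=2$, and all other indices are $0$.
\end{defn}

At each prime an even number of components are flipped. So the indices add up to the positive index of $\Lambda_0$ modulo $4$. In particular, all but one of them determine the last.

\begin{prop}\label{prop:global}
Let a model be given, and suppose that $i(X)$, taken in $\{0,1,2,3\}$, is at most $\dim X$ for every component $X$. Then there is a lattice $\Lambda$ with an isometry of the same characteristic polynomial, such that $\Lambda\otimes\Z_p\cong\Lambda_0\otimes\Z_p$ for all $p$ and every component $X$ has positive index $i(X)$. It has the same glue as the model.
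\end{prop}

\begin{proof}
Prescribe $X$ at the finite places by the model, and at infinity by a signature with positive index $i(X)$. We compare with the same component of $\Lambda_0\otimes\Q$.

If $X$ is hermitian, changing the sign of one diagonal entry at a non-split real place changes the positive index by $2$. So the definition of $i(X)$ says that the hermitian determinant class changes at an even number of places. If $X=W_s$, it says that the determinant is unchanged and that the Hasse invariant changes at an even number of places. In both cases a global space with these localizations exists, by Landherr's theorem or by \cite[72:1]{OM}.

Take a stable lattice in the sum of these spaces. Outside a finite set of primes, it and $\Lambda_0$ are even unimodular and the ideal $\fb$ is trivial. At the primes of this set, replace it by $\Lambda_p$.
\end{proof}

\subsection{Twisting by a unit}

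\begin{lemma}\label{lem:unit}
Suppose that $\Lambda_p$ has orthogonal summands $M^\pm(G)\otimes\Z_p$ and $Z\ne0$, where $Z$ is even unimodular and $\varphi|_Z=s$. Then $\Lambda_p$ can be modified so that the component of an irreducible factor $G_1$ of $G$ is flipped exactly when $v_p(G_1(s))$ is odd. No other component is flipped, except possibly $W_s$, and the glue is unchanged.
\end{lemma}

\begin{proof}
Let $\Delta$ be a non-square unit, with $\Delta=5$ if $p=2$. There is a unit $c$ of $\Z_p[y]/(\widetilde P)$ with $c(2s)=\Delta$ and $c(-2s)=1$. Indeed, on the local factor at $(p,y-2s)$ take $\Delta$ if $p$ is odd and $3+sy$ if $p=2$, and take $1$ on the other factors.

Replace the form on $M:=M^\pm(G)\otimes\Z_p$ by $(c(\varphi+\varphi^{-1})u,v)$. The new lattice $M_c$ is even unimodular, and its determinant is $\Delta\det M$. Replace $Z$ by the even unimodular lattice of the same rank and of determinant $\Delta\det Z$. This preserves the isometry class of $\Lambda_p$ and the determinants of $W_{\pm1}$. It also preserves the $\Z_p[\varphi]$-module structure, and hence the glue.

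The change in the Hasse invariant of the component $X$ of $G_1$ depends only on $c$. To compute it we may therefore take $M=M^+(G_1)\otimes\Z_p$. By \eqref{eq:weights}, $W_s=\langle w\rangle$ with $w=\pm2G_1(s)$. In the Witt group of $\Q_p$ we have $M_c-M=\langle1,-\Delta\rangle\otimes\langle2\rangle$. Hence
\[
X_c-X=\langle1,-\Delta\rangle\otimes\langle2,w\rangle.
\]
This vanishes if and only if $v_p(2w)$ is even.
\end{proof}

A scalar plane on side $s$ provides $Z$ for every $p$. An exchange plane provides $Z$ for odd $p$.

\subsection{Links}

A lattice $\Lambda_p$ is the direct sum of its localizations $\Lambda_\fm$ at the maximal ideals of $\Z_p[x]$. The sum is orthogonal once each ideal is grouped with its conjugate. We call $\fm$ a \emph{link ideal} if it lies under a link via $x\mapsto\lambda$.

\begin{lemma}\label{lem:nolink}
Let $\Lambda_p$ be even unimodular with characteristic polynomial $SC$. Unless $\fm$ is a link ideal containing $C$, the part of $V_p$ at $\fm$ and its conjugate contains an even unimodular lattice.
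\end{lemma}

\begin{proof}
If $C\notin\fm$, this part is spanned by an orthogonal summand of $\Lambda_p$. If $\fm$ is not a link ideal, it is a sum of hyperbolic spaces $E_\fP\times E_{\overline\fP}$.
\end{proof}

\begin{lemma}\label{lem:link1}
Let $\fm=(p,x-s)$ be a link ideal. Suppose that $\Lambda_p$ is unimodular, that $\dim W_s\ge3$, and that $\dim W_{-1}$ is even. Then $\Lambda_\fm$ can be modified so that exactly $V$ and $W_s$ are flipped.
\end{lemma}

\begin{proof}
Change the hermitian line $V$ at one link above $\fm$. Change the Hasse invariant of $W_s$ at $p$, keeping its determinant. The quadratic space $\Lambda_\fm\otimes\Q_p$ keeps its isometry class, so it still contains an even unimodular lattice.

Modulo $p$, the only eigenvalue of $\varphi$ on this space is $s$. Its equivariant residue is thus its ordinary residue, which is zero. By \cite[Theorem~B]{BT} it contains a stable unimodular lattice. If $p=2$, then $\varphi$ has determinant $1$, and by \cite[Theorem~8.1]{BT} the stable lattice can be taken even if and only if the spinor norm of $\varphi$ has even valuation. By Zassenhaus's formula the spinor norm depends only on the characteristic polynomial and on $\det W_{-1}$. So it has not changed.
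\end{proof}

Now let $d=6$, and let $\fm$ lie under a link of order $l\ge3$. Then $p\nmid l$. The ring $\Z_p[\varphi]_\fm$ contains $O:=\Z_p[\zeta]$, where $\zeta$ is the $l$-th root of unity congruent to $\varphi$. This is an unramified quadratic extension of $O_0:=\Z_p[\theta]$, where $\theta=\zeta+\zeta^{-1}$. A hermitian space over $O\otimes\Q_p$ is determined by its dimension and its \emph{parity}, the valuation of its determinant modulo $2$.

Suppose that $\Lambda_\fm$ is unimodular and spans $V_\fm\oplus K_{l,\fm}$, where the second space is a hermitian line. The two spaces then have the same parity. Let $\rho_{l,\fm}$ be the factor of $\rho_l$ coming from the primes above $\fm$.

\begin{lemma}\label{lem:link2}
The lattice $\Lambda_\fm$ can be modified so that this common parity is either $0$ or $1$, as we wish. For parity $1$ we can arrange that $\fm$ contributes at least $\rho_{l,\fm}^{1/54}$ to the glue along $\Phi_l$.
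\end{lemma}

\begin{proof}
Self-dual hermitian $O$-lattices are even and are determined by their rank. So it is enough to construct $\varphi$-stable ones. For parity $0$, take an orthogonal sum of self-dual lattices over the maximal orders.

For parity $1$, write $E_\fm=F_\fm\otimes_{O_0}O$. Norms below are taken down to $O_0\otimes\Q_p$. Put $k:=v_p(\Nm(\tau-\theta))$, so that $\rho_{l,\fm}=|O/pO|^k$. We claim that there are a direct factor $F'$ of $F_\fm$ and an integral unit $b$ of the algebra $F'$ that generates it, such that
\[
\tau-\theta\in b\,O_0[b]\ \text{ in }F',\qquad k':=v_p(\Nm b)\text{ is odd},\qquad k'\ge k/54.
\]

If $k$ is odd, take $F'=F_\fm$ and $b=\tau-\theta$. Let $k$ be even. A prime of $F_\fm$ lies under a link exactly when its residue degree over $O_0$ is odd, and there is such a prime. Since $[F:\Q]=3$, there are two cases.
\begin{itemize}
\item The algebra $F_\fm$ is unramified of degree $3$. Take $F'=F_\fm$ and $b=(\tau-\theta)/p$. Then $k'=k-3\ge k/4$.
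\item All residue degrees are $1$. Let $F'$ be the field factor in which $\tau-\theta$ has the largest valuation $w\ge k/3$. Let $e\le3$ be its degree and $\pi$ a uniformizer. Take $b=p^j\pi$ with $j=2\lfloor(w-1)/18\rfloor$. Then $bO_0[b]$ contains all elements of valuation at least $e^2j+1$, and $e^2j+1\le w$. Moreover $k'=ej+1\ge w/18$.
\end{itemize}
This proves the claim.

Let $h$ be the minimal polynomial of $b$ over $O_0$. Give $N:=O[b]$ the hermitian form $\Tr(bu\bar v/h'(b))$. Its dual is $b^{-1}N$. We have $\lambda\in O[\tau]$, and $\lambda-\zeta$ is a unit multiple of $\tau-\theta$ in that ring. So $\lambda$ preserves $N$ and acts by $\zeta$ on $N^\vee/N\cong O/p^{k'}$. Every unit of $O_0$ is a norm from $O$. Hence $N$ glues equivariantly to the hermitian line $\langle p^{k'}\rangle$ to give a self-dual lattice. On the remaining factors of $E_\fm$, add self-dual lattices over the maximal order. In Definition~\ref{def:glue}, use $b$ on $F'$ and $1$ on those factors.
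\end{proof}

If $\Phi_m\notin\fm$, then $\Phi_m(\varphi)$ is invertible on $\Lambda_\fm$. In that case neither modification affects the glue along $\Phi_m$.

\section{Short vectors in a hermitian genus}\label{s:count}

Let $A=E\times A_1\times\dots\times A_r$, where the $A_j$ are CM fields and $\dim A=2\nu\le24$. Let $A^+$ be the totally real subalgebra fixed by the natural involution. Write $D$ and $D_+$ for the absolute discriminants of $A$ and $A^+$. Write $\fd_+$ for the different of $A^+$, and $\fd$ for that of $A/A^+$. The norm of an ideal is taken in the algebra to which it belongs.

For $\ell\in A^+$, let $\ell_F$ be its component in $F$, and let $\|\ell\|$ be the largest absolute value of its real conjugates. For $B\ge1$, set
\[
\Omega:=\{\ell\in A^+\mid\ell_F\ne0,\ \|\ell\|\le B\}.
\]
The next lemma plays the role of an arithmetic Clifford inequality; compare \cite{Gr}.

\begin{lemma}\label{lem:box}
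Let $\fa$ be an invertible integral ideal of $A^+$, and let $\Gamma$ be a lattice containing $\fa\fd_+^{-1}$ with index $k$. Then
\[
|\Gamma\cap\Omega|\ll k\,B^\nu D_+^{1/2}\,(\Nm\fa_F)^{-1/n}.
\]
\end{lemma}

\begin{proof}
Enlarging $\Gamma$, we may assume that the components of $\fa$ other than $\fa_F$ are trivial. The trace dual $\Gamma^*$ lies in $\fa^{-1}$. Hence its successive minima $\mu_1,\dots,\mu_\nu$ are at least $(\Nm\fa_F)^{-1/n}$. By the theorems of Minkowski and Mahler,
\[
|\Gamma\cap\Omega|\ll\prod_i\max(1,B\mu_i),\qquad\prod_i\mu_i\ll kD_+^{1/2}/\Nm\fa_F.
\]
Suppose that there is $\ell\in\Gamma\cap\Omega$. A vector $\xi\in\Gamma^*$ with $\|\xi\|<1/(\nu B)$ lies in $F$ and satisfies $\Tr(\xi\ell)=0$. Since $\ell_F\ne0$, such vectors span a space of dimension at most $n-1$. So $\max(1,B\mu_i)\ll B\mu_i$ with at most $n-1$ exceptions, and each exception costs a factor of at most $(\Nm\fa_F)^{1/n}$.
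\end{proof}

Fix $a\in(A^+)^\times$, and put $(x,y):=\Tr_{A/\Q}(ax\bar y)$ and $\ell(x):=ax\bar x$. Let $\mathbf G$ be the torus defined by $\gamma\bar\gamma=1$. The group $\mathbf G(\mathbf A_f)$ of its finite adelic points acts on the lattices in $A$. Let $\cK$ be its maximal compact subgroup, and let $\cK_N\subset\cK$ be the stabilizer of a lattice $N$.

\begin{theo}\label{thm:count}
Let $N\subset A$ be an integral lattice, stable under an element $\varphi=(\lambda,\zeta_1,\dots,\zeta_r)$ with roots of unity $\zeta_j$. Assume that $D$, $|\det N|$, $[\cO_AN:N]$ and $B$ are at most $\lambda^C$. Let $\fb=\overline\fb$ be an invertible integral ideal of $A$ with local generators $b_p$, such that
\[
(b_p^{-1}x,y)\in\Z_p\quad\text{for all $p$ and all }x,y\in N_p.
\]
Then the proportion of classes $\gamma\in\mathbf G(\mathbf A_f)/\mathbf G(\Q)\cK_N$ for which $\gamma N$ contains a vector $x$ with $\ell(x)\in\Omega$ is
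\[
\ll_{C,\varepsilon}\lambda^\varepsilon B^\nu(\Nm\fb_E)^{-1/d}.
\]
\end{theo}

\begin{proof}
We let $\varepsilon$ change from line to line. Replacing $(N,b_p,B)$ by $(2N,2b_p,4B)$, we may assume that $2\mid\fb$. The hypotheses pass, with a larger $C$, to the intersection of $N$ with a subproduct of $A$ containing $E$. So it is enough to consider vectors $x\in A^\times$.

\smallskip\noindent\emph{Step 1: unfolding.}
Let $h:=|\mathbf G(\mathbf A_f)/\mathbf G(\Q)\cK|$. The map $z\mapsto z/\bar z$ sends the class group of $A$ to this group, and its kernel consists of classes fixed by conjugation. By the ambiguous class number formula there are $\ll\lambda^\varepsilon h(A^+)$ of these. The regulator of $A$ is $\ll\log\lambda$ times that of $A^+$. The Brauer--Siegel theorem therefore gives
\begin{equation}\label{eq:h}
h\gg\lambda^{-\varepsilon}(D/D_+)^{1/2}.
\end{equation}
The group $\mathbf G(\Q)\cap\cK$ has rank one, and $\varphi\in\cK_N$ generates a subgroup of index $\ll\log\lambda$ in it. So the total number of classes is $\gg h[\cK:\cK_N]/\log\lambda$.

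For every invertible $\ell\in\Omega$ of the form $\ell(x)$, choose such a vector $x_\ell$. It is unique up to $\mathbf G(\Q)$. Give each local factor of $\cK$ volume $1$, and set
\[
P(\ell):=\operatorname{vol}\{\gamma\in\mathbf G(\mathbf A_f)\mid x_\ell\in\gamma N\}.
\]
There are at most $[\cK:\cK_N]\sum_\ell P(\ell)$ bad classes. By \eqref{eq:h} it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_\ell P(\ell)\ll\lambda^\varepsilon B^\nu(D/D_+)^{1/2}(\Nm\fb_E)^{-1/d}.
\end{equation}

\smallskip\noindent\emph{Step 2: fixing the valuations.}
Put $I_0:=\cO_AN$. Let $\Sigma$ be the set of primes dividing $D\,[I_0:N]\det N$. It contains the primes dividing $\Nm\fb$, because $\Nm\fb$ divides $\det N$. Let $I$ run over the fractional ideals contained in $I_0$ and equal to $I_0$ outside $\Sigma$. Define the ideal $\fl=\fl(I)$ of $A^+$ by $\fl\cO_A=aI\bar I$. Then
\[
P(\ell)=P^\Sigma(\ell)\sum_IP_I(\ell).
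\]
Here $P^\Sigma$ is the contribution of the primes outside $\Sigma$. The number $P_I(\ell)$ is the volume of the set of $\gamma\in\prod_{p\in\Sigma}\mathbf G(\Q_p)$ such that $\gamma^{-1}x_\ell$ lies in $N_p$ and generates $I_p$ for all $p\in\Sigma$.

If $P^\Sigma(\ell)P_I(\ell)\ne0$, then $\ell\in\fl$. So $[I_0:I]$ and $\Nm(\ell\fl^{-1})$ are polynomially bounded. The factor $P^\Sigma(\ell)$ is at most the number of ideal divisors of $\ell\fl^{-1}\cO_A$, which is $\ll\lambda^\varepsilon$. There are also only $\ll\lambda^\varepsilon$ possible $I$. Indeed, the number of positive integers up to $Y$ with all prime factors in $\Sigma$ is at most $Y^\varepsilon\prod_{p\in\Sigma}(1-p^{-\varepsilon})^{-1}\ll(Y\lambda)^\varepsilon$.

It is thus enough to bound $\sum_{\ell\in\fl}P_I(\ell)$ by the right side of \eqref{eq:goal}, for one fixed $I$.

\smallskip\noindent\emph{Step 3: a coarser lattice.}
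The dual of $I$ is $I^\vee=(\fl\fd_+\fd)^{-1}I$, and $|\det I|=(\Nm\fl)^2D$. Define
\begin{gather*}
\fb':=\fb\cap\fl\fd_+\fd,\qquad\fa:=A^+\cap\fb'\fd^{-1},\qquad\fc:=\fa(\fl\fd_+)^{-1},\\
J:=\fc I,\qquad N':=(N\cap I)+J.
\end{gather*}
The ideal $\fa$ is integral, because $2\mid\fb$ and $2(A^+\cap\fd^{-1})\subset\cO_{A^+}$. The ideal $\fc$ is integral, is supported on $\Sigma$, and has polynomially bounded norm. We claim that
\begin{equation}\label{eq:det}
|\det N'|\ge\Nm\fb',\qquad\text{and}\qquad\Nm\fb'\ge(\Nm\fa)^2\ \text{ in each field factor}.
\end{equation}
The second inequality is an equality at primes unramified in $A/A^+$. At a ramified prime where $\fb'$ has exponent $j$, the exponent of $\fa$ is at most $\lceil(j-1)/2\rceil\le j/2$.

For the first, note that $J\subset\fb I^\vee$. Since $\fb=\overline\fb$, the form $(b_p^{-1}x,y)$ is integral on $N'_p$. At the primes of $A^+$ where $\fb'=\fl\fd_+\fd$, we have $J=I$. These primes split off an orthogonal summand of $N'_p$ whose determinant is the corresponding part of $\Nm\fb'$. On the complementary summand $N''$ we have $\fb'=\fb$ and $b_p^{-1}N''\subset N''^\vee$. This proves \eqref{eq:det}.

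\smallskip\noindent\emph{Step 4: counting residue classes.}
For $y\in I/J$, the value $\ell(y)$ is well defined modulo $\fc\fl=\fa\fd_+^{-1}$. Let $\overline\cK$ be the image of $\cK$ in $(\cO_A/\fc\cO_A)^\times$. It acts freely on the generators of $I/J$. The generators of $\prod_{p\in\Sigma}I_p$ with a given value of $\ell$ form at most one $\cK$-orbit. Hence
\begin{equation}\label{eq:PI}
P_I(\ell)\le|\overline\cK|^{-1}\,\bigl|\{y\in N'/J\mid\ell(y)\equiv\ell\bmod\fa\fd_+^{-1}\}\bigr|.
\end{equation}

The group $\overline\cK$ contains the image of the endomorphism $z\mapsto z/\bar z$ of $(\cO_A/\fc\cO_A)^\times$. Locally $\cO_A$ has a basis $1,\omega$ over $\cO_{A^+}$, and $\omega-\bar\omega$ generates $\fd$. So $u+v\omega$ can lie in the kernel only if $2v\in\fc$. The kernel thus has $\ll\Nm\fc$ elements, and $|\overline\cK|\gg\lambda^{-\varepsilon}\Nm\fc$. Since $|\det J|=(\Nm\fc)^4(\Nm\fl)^2D$, we get
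\begin{equation}\label{eq:classes}
\frac{[N':J]}{|\overline\cK|}\ll\lambda^\varepsilon\,\frac{\Nm\fa\cdot D^{1/2}}{D_+\,|\det N'|^{1/2}}.
\end{equation}

The group $N'/J$ is stable under multiplication by $u\in(\Z/\Nm\fc\,\Z)^\times$, and $\ell(uy)=u^2\ell(y)$. Fix $y$, and let $k$ be the order of $\ell(y)$ modulo $\fa\fd_+^{-1}$. It divides $\Nm\fc$. As $u$ varies, $u^2$ takes each value modulo $k$ with frequency $\ll\lambda^\varepsilon/k$. Apply Lemma~\ref{lem:box} to $\Gamma=\Z\ell(y)+\fa\fd_+^{-1}$. It shows that, on average over $u$, the class $\ell(uy)$ contains
\[
\ll\lambda^\varepsilon B^\nu D_+^{1/2}(\Nm\fa_F)^{-1/n}
\]
points of $\Omega$. Together with \eqref{eq:PI} and \eqref{eq:classes}, this gives
\[
\sum_{\ell\in\fl}P_I(\ell)\ll\lambda^\varepsilon B^\nu(D/D_+)^{1/2}\cdot\frac{\Nm\fa\,(\Nm\fa_F)^{-1/n}}{|\det N'|^{1/2}}.
\]
By \eqref{eq:det}, the last fraction is at most $(\Nm\fb'_E)^{-1/2n}\le(\Nm\fb_E)^{-1/d}$.
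\end{proof}

\begin{prop}\label{prop:positive}
For every $\delta>0$ there is $\eta\in(0,1/2)$ such that the following holds for large $\lambda$. Let $\varphi\in O(\Lambda)$ have projective type $m$ and glue $\lambda^\delta$ along $\Phi_m$. Assume that $|\det\Lambda|\le\lambda^\eta$, that $\dim K_l\le\deg\Phi_l$ for $l\ne m$, and that one of the following holds:
\begin{itemize}
\item[(a)] $\rho_1,\rho_2\le\lambda^\eta$;
\item[(b)] each $W_s\ne T$ has even dimension.
\end{itemize}
Then $\varphi$ is $\lambda^\eta$-positive on some stable lattice $\Lambda'\subset\Lambda\otimes\Q$ with $(\Lambda'_p,\varphi)\cong(\Lambda_p,\varphi)$ for all $p$.
\end{prop}

\begin{proof}
Put $W'':=W\cap(W_1\oplus W_{-1})$ in case (a), and $W'':=0$ in case (b). The projections onto the components have denominators dividing products of resultants. So the intersection of $\Lambda$ with each component has polynomially bounded determinant, and $\kappa:=|\det(\Lambda\cap W'')|\ll\lambda^{O(\eta)}$.

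We identify $(T\oplus W'')^\perp$ with an algebra $A$ as above. The spaces $V$ and $K_l\ne T$ are hermitian lines. In case (b), reduction theory gives each $W_s\ne T$ an orthogonal basis of lattice vectors with polynomially bounded squares. We group them in pairs, and each pair spans a hermitian line over an imaginary quadratic field. The conductor of $\Z[\lambda]$ is also polynomially bounded. Hence $N:=c_0(\Lambda\cap A)$ satisfies the hypotheses of Theorem~\ref{thm:count}, with $\Nm\fb_E\ge\lambda^\delta$.

Take $B:=c_0^2\kappa^2\lambda^\eta$. If $\eta$ is small enough, there is $\gamma$ such that no $x\in\gamma N$ has $\ell(x)\in\Omega$. Extend $\gamma$ by the identity on $T\oplus W''$. It commutes with $\varphi$, and we set $\Lambda':=\gamma\Lambda$.

Suppose that $r\in\Lambda'\cap T^\perp$ violates $\lambda^\eta$-positivity. Let $r''$ be its component in $W''$. Then $x:=c_0\kappa(r-r'')$ lies in $\gamma N$, has nonzero component in $V$, and satisfies $x^2\ge-B$. All real conjugates of $\ell(x)$ are nonpositive, and their sum is $x^2/2$. So $\ell(x)\in\Omega$, a contradiction.
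\end{proof}

\section{Isometries of the K3 lattice}\label{s:K3}

We call $\lambda$ \emph{good} if $\Lambda_{\rm K3}$ has a $2$-positive isometry with Salem factor $S$. All models in this section are based on $U^{\oplus11}$, so their indices add up to $3$. By Propositions~\ref{prop:global} and~\ref{prop:positive}, to show that $\lambda$ is good it is enough to give an admissible model with glue $\lambda^\delta$ that satisfies (a) or (b). The condition on $\dim K_l$ will always be clear. Planes are scalar unless we say otherwise.

\subsection{The general case}

\begin{prop}\label{prop:large}
Let $\delta>0$ and $d\le18$. If $d\in\{6,14\}$, assume that $q_1q_{-1}>1$. If $\lambda$ is large and $\max(\rho_1,\rho_2)\ge\lambda^\delta$, then $\lambda$ is good.
\end{prop}

\begin{proof}
Let $|S(t)|\ge\lambda^\delta$, and take $T=W_t$. Add $10-n$ planes to $M^\pm(S)$. Exactly one of them is an exchange plane, on side $t$, so that (b) holds. We need $i(W_t)=2$ and $i(W_{-t})=0$, and we use (S1).

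If $n\equiv0\bmod4$, take $M^+(S)$ and put all planes on side $t$. If $n\equiv2\bmod4$, take $M^-(S)$ and put three planes on side $-t$ and the others on side $t$.

If $n$ is odd, make $W_t$ positive in $M^\pm(S)$. For $n\equiv1\bmod4$, put all planes on side $t$. For $n\equiv3\bmod4$, choose $s$ with $q_s>1$, and put two scalar planes on side $s$ and the others on side $t$. Then flip $V$ and $W_s$ by Lemma~\ref{lem:unit} at a prime dividing $q_s$.
\end{proof}

\begin{theo}\label{thm:K3lattice}
Let $d\le14$. If $d\in\{6,14\}$, assume that $q_1q_{-1}>1$. If $\lambda$ is large, then $\lambda$ is good.
\end{theo}

\begin{proof}
Take $\eta$ from Proposition~\ref{prop:positive} for $\delta=1/2$. By Proposition~\ref{prop:large} we may assume (a). Then two of the $\tau_i$ block $1$ and $2$, so $n\ge3$. Call the other $n-3$ roots \emph{free}. By Lemma~\ref{lem:block}, it is enough to complete $M^\pm(S\Phi_m)$ to an admissible model for one unblocked $m$.

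\smallskip\noindent\emph{The case $n=4$.}
Some $m\in\{3,4,6\}$ is unblocked. Choose the sign that makes $K_m$ negative. Add $M^-(\Phi_m)$ and three planes on the side of the positive $W_s$.

\smallskip\noindent\emph{The case $n=6$.}
If some $m\in\{3,4,6\}$ is unblocked, choose the sign that makes $K_m$ positive, and add three planes on the side of the positive $W_s$. Otherwise the free roots are near $-1,0,1$. Then $12$ is unblocked, and $K_{12}$ is definite by (S3). So $M^+(S\Phi_{12})\oplus C_{12}$ is admissible.

\smallskip\noindent\emph{The case $n=5$.}
Let $x_1<x_2$ be the free roots. Suppose that $x_1+\frac1{20}\le\theta\le x_2-\frac1{20}$ for the root $\theta$ of some $\Psi_m$ with $m\in\{3,4,6\}$. Then $m$ is unblocked, and $K_m$ is positive in $M^+(S\Phi_m)$ by (S2). Add four planes on one side.

Otherwise $x_1,x_2\in(j-\frac1{20},j+\frac{21}{20})$ for some $j\in\{-2,-1,0,1\}$. Take $m=10,8,8,5$ respectively. Then $m$ is unblocked, and $K_m$ has signature $(2,2)$ by (S3). Add three planes on the side of the positive $W_s$.

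\smallskip\noindent\emph{The cases $n=3,7$.}
Given a scalar plane on side $s$, Lemma~\ref{lem:unit} provides two operations.
\begin{itemize}
\item If $q_s\nmid\Phi_m(s)$, we can flip exactly $V$ and $W_s$.
\item If $\Phi_m(s)$ is a prime $p\ne q_s$, we can change exactly the indices of $K_m$ and $W_s$. For this, apply the lemma at $p$ and, if $p\mid q_s$, at a second prime dividing $q_s$.
\end{itemize}
Call $m$ \emph{usable} if the first operation is available on some side and, for $m\in\{5,8,10\}$, so is the second. Since $q_1q_{-1}>1$, failure is possible only in the following cases:
\[
\begin{array}{c|ccccc}
m&3&6&4,\ 8&5&10\\ \hline
(q_1,q_{-1})&(3,1)&(1,3)&\text{both divide }2&(5,*)&(*,5)
\end{array}
\]
So at least four of these six values are usable.

Let $m$ be usable and unblocked. If $\deg\Phi_m=2$, start from $M^+(S\Phi_m)$. If $i(K_m)=0$, add $M^-(\Phi_m)$ and $7-n$ planes on one side. If $i(K_m)=2$, add $9-n$ planes on a side where the first operation is available, and apply it.

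If $\deg\Phi_m=4$, we need the first operation when $i(K_m)=2$ and the second when $i(K_m)=0$. This index does not depend on the sign $\pm$. Let $s$ be a side where the required operation is available. Make $W_s$ positive, add $8-n$ planes on side $s$, and apply the operation.

If all usable values are blocked, then $n=7$ and the four free roots lie in $(-1.67,1.67)$. So $12$ is unblocked and $i(K_{12})=2$. Since $\Phi_{12}(\pm1)=1$, the first operation is available, and we conclude in the same way.
\end{proof}

\subsection{Degree six}

\begin{theo}\label{thm:six}
Let $d=6$. If $\lambda$ is large and has a link with order in $\cL$, then $\lambda$ is good.
\end{theo}

\begin{proof}
By Theorem~\ref{thm:K3lattice} we may assume that $q_1=q_{-1}=1$. Let $l\in\cL$ be the least order of a link in $\cL$, and let $\fm$ be the ideal under such a link.

Suppose that some $m\in\{3,4,6\}$ is unblocked and that $K_m$ is negative in $M^+(S\Phi_m)$. Then we add $M^-(\Phi_m)$ and four planes on one side. This model is admissible and satisfies (b). So we may assume that $i(K_m)=2$ and $i(V)=3$ in $M^+(S\Phi_m)$ for every unblocked $m\in\{3,4,6\}$.

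\smallskip\noindent\emph{Case 1: $l\le2$.}
Here $\fm=(p,x-s)$, and it contains at most one of $\Phi_3,\Phi_4,\Phi_6$. Choose two of these three indices with $\Phi_m\notin\fm$. If one of them is unblocked, add six planes on side $s$ to $M^+(S\Phi_m)$. If both are blocked, then $m=12$ is unblocked and $i(K_{12})=2$. In that case make $W_s$ positive in $M^\pm(S\Phi_{12})$ and add five planes on side $s$.

In both cases let exactly one plane be an exchange plane, so that (b) holds. We have $i(V)=3$ and $i(W_s)=2$, and Lemma~\ref{lem:link1} makes the model admissible.

\smallskip\noindent\emph{Case 2: $2\le\deg\Phi_l\le6$, or $l\in\{21,28,36,42\}$.}
There is a model $Z_l$ based on $U^{\oplus6}$ with components $K_l$ and $W_{\pm1}$, such that $\dim K_l=\deg\Phi_l$, $i(K_l)=2$ and $i(W_{\pm1})=0$. According as $\deg\Phi_l$ is $2$, $4$, $6$ or $12$, take:
\begin{itemize}
\item $M^-(\Phi_l)$ with four planes on side $1$;
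\item $M^+(\Phi_l)$ with three planes on side $1$;
\item $M^-(\Phi_l)$ with two planes on the side $s$ where $\Phi_l(s)$ is prime, modified by Lemma~\ref{lem:unit} at that prime;
\item $C_l$.
\end{itemize}

Let $\eta$ be as in the previous proof. If $|S(t)|>\lambda^\eta$ for some $t$, take $T=W_t$. Make $W_t$ positive in $M^\pm(S)$, and add $Z_l$ and one plane on side $t$. Choose the kind of this plane so that (b) holds. Otherwise (a) holds, and $\tau_1,\tau_2$ block $1$ and $2$. Then take $m\in\{3,4\}$ with $m\ne l$, and the model $M^+(S\Phi_m)\oplus Z_l$.

In both cases $i(V)=3$, $i(T)=i(K_l)=2$ and $T_\fm=0$. The parity at $\fm$ is $0$. Changing it by Lemma~\ref{lem:link2} makes the model admissible.

\smallskip\noindent\emph{Case 3: $l\in\{11,13,15,16,20,22,24,26,30,40,48,60\}$.}
Take $m=l$. By Lemma~\ref{lem:Ev}, $\rho_l\ge\lambda^\delta$. If $\deg\Phi_l=16$, start from $M^\flat(S\Phi_l)$. Otherwise choose $s$, with $\Phi_l(s)$ prime if possible. Make $W_{-s}$ negative in $M^\pm(S\Phi_l)$, and fill up to rank $22$ with planes on side $s$, exactly one of them an exchange plane. Then (b) holds, $i(W_{-s})=0$, and the glue is $\rho_l$.

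If $i(V)=3$, we change the parity at one link ideal containing $\Phi_l$. All these ideals have order $l$, because $\cL$ is closed under divisors and $l$ is minimal. If there are at least two, we choose one with the least $\rho_{l,\fm}$. Taking $b_p=1$ there, we keep glue $\rho_l^{1/2}$.

Suppose that there is only one. If its parity were $0$, then by Lemma~\ref{lem:nolink} every $V_p$ would contain an even unimodular lattice. As $\det V=S(1)S(-1)=-1$ modulo squares, every $V_p$ would be hyperbolic. We therefore distinguish the two parities through the product formula: parity $0$ gives $i(V)=3$, and parity $1$ gives $i(V)=1$. So the change is to parity $1$, and Lemma~\ref{lem:link2} leaves glue $\rho_l^{1/54}$.

Now $i(V)=1$. If $\Phi_l(\pm1)=1$, then $i(W_s)=0$ by construction, and hence $i(K_l)=2$. If $\Phi_l(s)$ is a prime $p$, apply Lemma~\ref{lem:unit} at $p$ if this is needed to get $i(K_l)=2$. This does not flip $V$, since $q_s=1$. When $p=2$ we have $l=16$, and a scalar plane is present. The resulting model is admissible.
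\end{proof}

\section{Isometries of lattices of types $\mathrm{K3}^{[k]}$ and {\rm OG10}}\label{s:HK}

The lattices of this section are unique in their genus \cite[Theorem~1.14.2]{N}.

\begin{theo}\label{thm:16}
Let $d=16$ and let $\lambda$ be large. Then either $\lambda$ is good, or for some $k\ge2$ the lattice $\Lambda_{\rm K3}\oplus\langle2-2k\rangle$ has a $(2k-2)$-positive isometry with Salem factor $S$ that acts by $\pm1$ on the discriminant group.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:large} we may assume that $\rho_1,\rho_2\le\lambda^{\eta'}$, with $\eta'>0$ as small as we like. The five $\tau_i$ that do not block $1$ or $2$ leave some $m\in\{3,4,6,5,8,10\}$ unblocked. We complete $M^\pm(S\Phi_m)$ to a model based on $U^{\oplus12}$ with
\[
i(V)=1,\qquad i(K_m)=2,\qquad\{i(W_1),i(W_{-1})\}=\{0,1\}.
\]
If $\deg\Phi_m=2$, make $K_m$ negative and add $M^-(\Phi_m)$. If $\deg\Phi_m=4$, choose $s$ such that $p=\Phi_m(s)$ is prime, and add a scalar plane on side $s$. If $i(K_m)=2$, take the sign $+$. If $i(K_m)=0$, take the sign $+$ when $p\mid q_s$ and the sign $-$ when $p\nmid q_s$, and apply Lemma~\ref{lem:unit} at $p$.

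Proposition~\ref{prop:global} gives an isometry of the even unimodular lattice of signature $(4,20)$, with glue $\rho_m\gg\lambda$. One of the $W_s$ has positive index $1$, and its lattice has determinant $\ll\lambda^{O(\eta')}$. By Hermite reduction it contains a primitive vector $v$ with $0<v^2\ll\lambda^{O(\eta')}$.

Write $v^2=2k-2$. Then $v^\perp\cong\Lambda_{\rm K3}\oplus\langle2-2k\rangle$. The restriction of $\varphi$ to $v^\perp$ has projective type $m$ and the same glue, and it acts by $s$ on the discriminant group. For small $\eta'$ we conclude by case (a) of Proposition~\ref{prop:positive}.
\end{proof}

\begin{theo}\label{thm:OG}
Fix $B\ge1$. Under the assumptions of Theorem~\ref{thm4}, the lattice $\Lambda_{\rm K3}\oplus A_2$ has a $B$-positive isometry with Salem factor $S$ that is the identity on $W$.
\end{theo}

\begin{proof}
To $M^+(S)$ add $10-n$ scalar planes on side $-1$, and add $A_2$ with the reflection in a root $\alpha$. Then $W_1$ has dimension $2$ and index $0$. If $i(V)=3$, apply Lemma~\ref{lem:unit} at the given prime $p\ge5$, with $s=-1$ and $Z=\Z_p\alpha$. The model is now admissible for $m=2$ and has glue $S(-1)$. Apply Proposition~\ref{prop:global} and case (b) of Proposition~\ref{prop:positive}.
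\end{proof}

\section{Automorphisms of projective hyperk\"ahler manifolds}\label{s:geom}

\subsection{Period map and Hodge Torelli}

We use the surjectivity of the period map and the projectivity criterion \cite{Huy}, together with the following facts about a projective $X$ and its positive cone.
\begin{itemize}
\item A Hodge isometry preserving the positive cone is a monodromy operator for K3 surfaces and for OG10-type \cite{On}. The same holds for $\mathrm{K3}^{[k]}$-type if it acts by $\pm1$ on the discriminant group \cite[Section~9]{Mar}.
\item The reflections in prime exceptional divisors generate a Weyl group. Its primitive roots have square $-2$ for K3 surfaces, and $-2$ or $2-2k$ for $\mathrm{K3}^{[k]}$-type. A Hodge monodromy operator preserving one of its chambers is conjugate to the action of a birational automorphism \cite[Theorems~6.18 and~9.17]{Mar}. On a K3 surface this map is biregular.
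\item The primitive wall divisors have bounded squares in a fixed deformation type \cite{AV2}. A Hodge monodromy operator preserving one of the chambers they define is conjugate to the action of an automorphism of a birational hyperk\"ahler model of $X$; see \cite[Theorem~6.2]{AV1} and \cite[Theorem~1.3]{Mar}.
\end{itemize}

\begin{prop}\label{prop:geom}
A good $\lambda$ is the dynamical degree of an automorphism of a projective K3 surface. An isometry as in Theorem~\ref{thm:16} gives a birational automorphism of a projective $\mathrm{K3}^{[k]}$-type manifold with dynamical degree $\lambda$. For a suitable absolute $B$, an isometry as in Theorem~\ref{thm:OG} gives an automorphism of a projective {\rm OG10}-type manifold with dynamical degree $\lambda$.
\end{prop}

\begin{proof}
Choose a very general eigenvector $\omega\in T\otimes\mathbf C$ of $\varphi$ with $\omega^2=0$ and $(\omega,\bar\omega)>0$. It is orthogonal to no nonzero vector of $T$. Let $X$ have period $\omega$. Then $\operatorname{NS}(X)=\Lambda\cap T^\perp$ is hyperbolic, so $X$ is projective. Since $\lambda>0$, the Hodge isometry $\varphi$ preserves the positive cone $\mathcal C$. It is therefore a monodromy operator.

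Consider the Weyl walls in the first two cases and the wall divisors in the third. By positivity, the only walls $r^\perp$ that meet $H\cap\mathcal C$ have $r\in W$, and they contain $H$. The arrangement is locally finite and $H\cap\mathcal C$ is connected. Hence the chambers adjacent to $H\cap\mathcal C$ correspond bijectively to the chambers of a finite arrangement in $W\otimes\R$.

In the third case $\varphi$ is the identity on $W$, so it preserves these chambers. In the first two cases, compose $\varphi$ with a product of reflections in roots $r\in W$ so that it preserves one of them. This does not change its spectral radius. The facts recalled above finish the proof.
\end{proof}

\subsection{Proofs of the main theorems}

We use the square condition of \cite[Theorem~6.1]{GM} and \cite[Theorem~4]{B}. If an isometry of determinant $1$ of an even unimodular lattice has characteristic polynomial $\chi$, then $|\chi(1)|$ and $|\chi(-1)|$ are squares.

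\begin{proof}[Proof of Theorem~\ref{thm1}]
Sufficiency follows from Theorems~\ref{thm:K3lattice} and~\ref{thm:six} and Proposition~\ref{prop:geom}.

Conversely, let $d=6$, and let $SC$ be the characteristic polynomial of an automorphism of a projective K3 surface. The automorphism has finite order on the transcendental lattice, so $V$ has signature $(1,5)$. No even unimodular lattice has this signature. By Lemma~\ref{lem:nolink}, some link divides $\Phi_j(\lambda)$ for a factor $\Phi_j$ of $C$. Its order divides $j$, and $\deg\Phi_j\le16$. So the order lies in $\cL$ unless $j\in\{17,32,34\}$.

In that case $C=\Phi_j$, and the square condition shows that some $|S(s)|$ is not a square. The ideal $(\lambda-s)$ is stable under conjugation and its norm is not a square. Hence it is divisible by a link, which has order at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Combine Theorems~\ref{thm:K3lattice} and~\ref{thm:16} with Proposition~\ref{prop:geom}. If $d=16$ and $\lambda$ is good, pass to the Hilbert square of the K3 surface.
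\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We begin with the upper bound. Fix $\varepsilon>0$, and let $\lambda\le Y$ be large and not realized. By \cite[Theorem~6.2]{Mc2}, an isometry of $\Lambda_{\rm K3}$ for which $V$ has signature $(3,15)$ would realize $\lambda$. So no model based on $U^{\oplus11}$ has $i(V)=3$ and all other indices $0$.

If $q_s>1$, we get such a model by making $W_s$ positive in $M^\pm(S)$, adding a scalar plane on side $s$, and applying Lemma~\ref{lem:unit}. Hence $q_1=q_{-1}=1$.

Consider $M^+(S\Phi_m)$ for $m\in\{3,4,6\}$, and $M^\flat(S\Phi_m)$ for $m=12$. In each of them $i(W_{\pm1})=0$. So $i(V)=1$ and the model is admissible. By Proposition~\ref{prop:large}, $\rho_1$ and $\rho_2$ are smaller than any fixed positive power of $\lambda$. Propositions~\ref{prop:positive} and~\ref{prop:geom} then give
\[
\rho_m\le\lambda^\varepsilon\quad\text{for }m\in\{1,2,3,4,6,12\}.
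\]
There are thus $Y^{O(\varepsilon)}$ possibilities for the values of $R$ at $0,\pm1,\pm2$. The same holds for $R(\sqrt3)$, which has norm at most $Y^\varepsilon$ and conjugates of size $O(Y)$. These values determine $R$ modulo
\[
\Psi(y):=y(y^2-1)(y^2-3)(y^2-4).
\]
The quotient of $R$ by $\Psi$ is a monic quadratic with coefficients $O(Y)$. This leaves $Y^{2+O(\varepsilon)}$ polynomials.

For the lower bound, let $u$ be a large integer, let $u/3\le v\le2u/3$, and set
\[
R(y):=\Psi(y)(y^2-uy+v)-1.
\]
This polynomial has a real root near each root of $\Psi(y)(y-v/u)$, and a ninth root $u+O(1)$. The two roots near $\pm2$ lie in $(-2,2)$, since $R(\pm2)<0<R(\pm1.9)$. If $R$ is reducible, then by Kronecker's theorem it is divisible by one of finitely many $\Psi_m$. Each of these confines $(u,v)$ to a line. So we obtain $\gg Y^2$ Salem numbers $\lambda\le Y$. They have $\rho_m=1$ for $m\in\{1,2,3,4,6,12\}$.

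Suppose that one of them is realized, with characteristic polynomial $SC$. The square condition excludes $C=\Phi_5,\Phi_8,\Phi_{10}$. Hence $S$ and $C$ have resultant $\pm1$, and $N:=H^2(X,\Z)\cap V$ is even unimodular of rank $18$. Its signature must be $(1,17)$. The holomorphic $2$-form is an eigenvector spanning a positive plane with its conjugate, so it is orthogonal to $N$. Thus $N\subset\operatorname{NS}(X)$. The automorphism permutes the effective roots of $N$, so it preserves a Weyl chamber of $N$. By Vinberg \cite{V}, the stabilizer of such a chamber in $O(U\oplus E_8^{\oplus2})$ is finite. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The first statement follows from Theorem~\ref{thm:OG} and Proposition~\ref{prop:geom}. Now let $d=20$, $\delta=1/2$ and $\lambda\le Y$. The assumptions fail only for $O(Y^{1/2})$ values of $R(-2)$, and hence for $O(Y^{19/2})$ Salem numbers. By \cite{GG} there are $\gg Y^{10}$ in all.

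If $\lambda$ occurs on a projective K3 surface, the transcendental lattice has rank $2$. The automorphism acts on it by a rotation, with characteristic polynomial $C$. There is a sign $s$ with $1\le|C(s)|\le4$, and $|S(s)C(s)|$ is a square. This again leaves $O(Y^{19/2})$ Salem numbers.
\end{proof}

\begin{thebibliography}{BMS}
\bibitem[AV1]{AV1} E. Amerik, M. Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015).
\bibitem[AV2]{AV2} E. Amerik, M. Verbitsky, \emph{Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).
\bibitem[B]{B} E. Bayer-Fluckiger, \emph{Automorphisms of K3 surfaces, signatures, and isometries of lattices}, arXiv:2209.06698.
\bibitem[BMS]{BMS} E. Bayer-Fluckiger, S. Muller, M. Sch\"utt, \emph{Dynamical degrees of automorphisms of non-projective hyperk\"ahler manifolds}, arXiv:2610.14243.
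\bibitem[BT]{BT} E. Bayer-Fluckiger, L. Taelman, \emph{Automorphisms of even unimodular lattices and equivariant Witt groups}, J. Eur. Math. Soc. 22 (2020).
\bibitem[Br]{Br} S. Brandhorst, \emph{On the stable dynamical spectrum of complex surfaces}, Math. Ann. 377 (2020).
\bibitem[BG]{BG} S. Brandhorst, V. Gonz\'alez-Alonso, \emph{Automorphisms of minimal entropy on supersingular K3 surfaces}, J. Lond. Math. Soc. 97 (2018).
\bibitem[Ev]{Ev} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. 53 (1984), 225--244.
\bibitem[GG]{GG} F. G\"otze, A. Gusakova, \emph{On the distribution of Salem numbers}, J. Number Theory 216 (2020).
\bibitem[Gr]{Gr} R. Groenewegen, \emph{An arithmetic analogue of Clifford's theorem}, J. Th\'eor. Nombres Bordeaux 13 (2001).
\bibitem[GM]{GM} B. Gross, C. McMullen, \emph{Automorphisms of even unimodular lattices and unramified Salem numbers}, J. Algebra 257 (2002).
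\bibitem[Huy]{Huy} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999); erratum, 152 (2003).
\bibitem[IT]{IT} K. Iwasaki, Y. Takada, \emph{Hypergeometric groups and dynamics on K3 surfaces}, Math. Z. 301 (2022).
\bibitem[Mar]{Mar} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and Differential Geometry, Springer, 2011.
\bibitem[MM]{MM} G. Martin, G. Mezzedimi, \emph{Minimal dynamical degrees on projective hyper-K\"ahler manifolds}, arXiv:2612.27159.
\bibitem[Mc1]{Mc1} C. McMullen, \emph{Dynamics on K3 surfaces: Salem numbers and Siegel disks}, J. Reine Angew. Math. 545 (2002).
\bibitem[Mc2]{Mc2} C. McMullen, \emph{K3 surfaces, entropy and glue}, J. Reine Angew. Math. 658 (2011).
\bibitem[Mc3]{Mc3} C. McMullen, \emph{Automorphisms of projective K3 surfaces with minimum entropy}, Invent. Math. 203 (2016).
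\bibitem[N]{N} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
\bibitem[OM]{OM} O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.
\bibitem[On]{On} C. Onorati, \emph{On the monodromy group of desingularised moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. 31 (2022).
\bibitem[R]{R} P. Reschke, \emph{Salem numbers and automorphisms of abelian surfaces}, Osaka J. Math. 54 (2017).
\bibitem[T1]{T1} Y. Takada, \emph{Lattice isometries and K3 surface automorphisms: Salem numbers of degree 20}, arXiv:2210.12946.
\bibitem[T2]{T2} Y. Takada, \emph{Characteristic polynomials of isometries of even unimodular lattices}, arXiv:2401.12620.
\bibitem[V]{V} E. Vinberg, \emph{Some arithmetical discrete groups in Loba\v cevski\u\i\ spaces}, in Discrete Subgroups of Lie Groups and Applications to Moduli, Oxford Univ. Press, 1975.
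\end{thebibliography}
\end{document}
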